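\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Db}{\mathrm{Diff}_\partial}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inte}{\operatorname{int}}

\title{Little boxes and string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budney proved that the space of long knots in $\Real^3$ is a free algebra over the operad of little $2$-cubes, and Batelier and Ducoulombier found an analogue for string links with two strands. We prove a freeness theorem for any number of strands in any thickened compact oriented surface, the sphere being reduced to the disc. The space of string links is equivalent to the product of the pure braid group with a free algebra over an explicit operad of little boxes, whose colours are the essential subsurfaces of the punctured surface. The same method applies to moduli spaces of irreducible homology cylinders. We deduce that each component of the space of string links is equivalent to a product of components of the space of long knots, and that the monoid of pure string links is the semi-direct product of a right-angled Artin monoid with the pure braid group. In particular this monoid embeds in a group. We also compute its centre.
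\end{abstract}

\section{Introduction}

Budney's freeness theorem \cite{Bud} identifies the space $\K$ of long knots in $\Real^3$ with $\Cu_2(\mathcal P\sqcup\{*\})$, the free little $2$-cubes algebra on the space $\mathcal P$ of prime long knots. The space of framed long knots is the product of this algebra with $\Zed$. This paper extends the theorem from one strand in a thickened disc to any number of strands in any thickened surface.

Let $\Sigma$ be a compact connected oriented surface other than $S^2$, and let $S$ be the complement of $n\geq1$ open discs in $\Sigma$. Write $\LL$ for the space of framed pure $n$-string links in $\Sigma\times I$, and $B$ for the framed pure braid group. In Section \ref{action} we define a coloured operad $\Cu_S$. Its operations are configurations of disjoint boxes in $S\times I$, a box being the product of an essential subsurface with an interval. Theorem \ref{actthm} shows that $\Cu_S$ acts on string links. Theorem \ref{free} shows that the action induces a weak homotopy equivalence
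$$\LL\simeq \Cu_S(\QQ)\times B,$$
where $\Cu_S(\QQ)$ is the free algebra on certain spaces $\QQ$ of prime string links. We deduce this from Theorem \ref{cyl}, the corresponding statement for irreducible homology cylinders. These two theorems are the main results. For one strand in a disc, $S$ is an annulus, boxes amount to little $2$-cubes, $B=\Zed$, and we recover Budney's description. Unframed string links and the case $\Sigma=S^2$ are treated in Corollary \ref{variants}.

In homotopy-theoretic terms, the theorem says that prime factors can pass one another in just two ways. Factors carried by disjoint subsurfaces slide past each other in an essentially unique manner. Knots carried by the same annulus braid around each other, as in \cite{Bud}. Corollary \ref{product} concludes that every component of $\LL$ is equivalent to a finite product of components of $\K$. Those are known by work of Hatcher and Budney \cite{HatKnots,BudTop}, so this determines the homotopy type of $\LL$.

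There are also consequences for isotopy classes. By Corollary \ref{semi}, $\pi_0\LL\cong A^+\rtimes B$, where $A^+$ is the monoid generated by a set of prime string links subject only to the commutations just described. So the string link monoid retracts onto the pure braid group and embeds in a group. This answers the question of Blair, Burke and Koytcheff \cite{BBK} on cancellation. Corollary \ref{centre} computes the centre. For $\Sigma\neq D^2$ it is generated by local knots and central braids. Apart from the braids, this was conjectured by Tarkaev \cite{Tar}.

The closest earlier work concerns two strands in a disc. Blair, Burke and Koytcheff \cite{BBK} determined the monoid in that case, extending Schubert's theorem \cite{Sch}. They also studied commuting pairs of primes for all $n$. Burke and Koytcheff \cite{BK} showed that the non-central part of the space of $2$-string links is a free little $1$-cubes algebra. Batelier and Ducoulombier \cite{BD} proved that, once the braids are split off, the whole space is free over a four-coloured operad. They conjectured that their theorem has a version for every number of strands, and Theorem \ref{free} provides one. For general $n$ and $\Sigma\ne S^2$, Tarkaev \cite{Tar} proved that prime factors are unique up to order and multiplication by braids, without determining the relations among them. Agol and Zhang \cite{AZ} proved a related uniqueness theorem for the guts of sutured decompositions. Havens and Koytcheff \cite{HK} computed the homotopy types of spaces of closed non-split links.

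The passage from embedding spaces to mapping class groups is that of \cite{HatKnots,Bud}. The cut-and-paste argument in Lemma \ref{diamond} is of the kind used for minimal genus Seifert surfaces in \cite{ST,Kak}, and in \cite{AZ,BBK,Tar}. We do not assume any of the earlier prime decomposition or freeness theorems.

\section{Actions of operads of little boxes on spaces of string links}\label{action}

In this section we define the operad and its action. The operations are instances of string link infection \cite{BK}, and we follow \cite{Bud,BK} in realising them by composition of embeddings. Throughout, $I=[0,1]$, manifolds are smooth, and function spaces have the $C^\infty$ topology. An equivalence means a weak homotopy equivalence, and $\Db$ denotes diffeomorphisms that fix the boundary pointwise.

\begin{defn}
Let $\Sigma$ be a compact connected oriented surface and $H\subset\inte\Sigma$ a finite union of disjoint closed discs.
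\begin{itemize}
\item $\LL(\Sigma,H)$ is the space of embeddings $f:H\times\Real\to\inte\Sigma\times\Real$ that map $H\times(0,1)$ into $\Sigma\times(0,1)$ and agree with the inclusion elsewhere. Stacking makes $\pi_0\LL(\Sigma,H)$ a monoid. We put the left factor at the bottom.
\item The \emph{exterior} $X_f$ is the closure of $(\Sigma\times I)\setminus\operatorname{im}f$. We use $f$ to identify $\partial X_f$ with $\partial(S\times I)$, where $S=\Sigma\setminus\inte H$.
\item $B=\pi_1\Emb(H,\inte\Sigma)$ is the framed pure braid group. We represent each of its elements by a level-preserving string link.
\end{itemize}
\end{defn}

Fix $\Sigma\neq S^2$ and $H$ with $n\ge 1$ components, and put $\LL=\LL(\Sigma,H)$. Then $S$ is an annulus or $\chi(S)<0$. The operad is defined for every such surface $S$, including closed ones.

An \emph{essential subsurface} is a compact connected subsurface of $\inte S$ with no null-homotopic boundary curve. We choose one from each isotopy class and call it a \emph{domain}. If $S$ is an annulus there is only one class. Otherwise give $S$ a hyperbolic metric with geodesic boundary. By the collar lemma \cite[Chapter 4]{Bus}, each simple closed geodesic has an open collar, and disjoint geodesics have disjoint collars. For an annular domain take a closed band around, or parallel to, the geodesic inside its collar. For a non-annular domain take the appropriate component of the complement of the collars of its boundary geodesics. Straightening boundary curves gives the following property.
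\begin{equation}\label{dom}
\parbox{0.85\textwidth}{\emph{Two disjoint, non-isotopic essential subsurfaces can be carried onto domains by a single ambient isotopy.}}
\end{equation}
We identify each annular domain with $S^1\times I$.

\begin{defn}
The \emph{colours} are the domains together with $S$ itself.
\begin{itemize}
\item A \emph{little box} of colour $R$ is an embedding $L:R\times I\to R\times I$ of the following form. If $R$ is an annular domain, $L$ is the product of $\Id_{S^1}$ with a little $2$-cube. Otherwise $L$ is the product of $\Id_R$ with a little $1$-cube.
\item If $R_1,\dots,R_k\subset R$, then $\Cu_S(R_1,\dots,R_k;R)$ is the space of tuples $(L_1,\dots,L_k)$ of little boxes of colours $R_1,\dots,R_k$ whose images have disjoint interiors. For other colours it is empty.
\end{itemize}
Composition of embeddings makes $\Cu_S$ a coloured operad, the \emph{operad of little boxes}.
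\end{defn}

The restriction of $\Cu_S$ to one annular domain is $\Cu_2$, and its restriction to any other single colour is $\Cu_1$. A pair of pants has four domains, which correspond to the four colours in \cite{BD}.

Return to $S=\Sigma\setminus\inte H$. The \emph{holes} of a colour $R$ are the components of $\overline{\Sigma\setminus R}$ that are discs. Each hole contains a disc of $H$. Let $H_R$ be the union of the holes, and put
$$\hat R=R\cup H_R,\qquad \LL(R)=\LL(\hat R,H_R).$$
Thus $\LL(S)=\LL$. If $R'\subset R$ then $\hat R'\subset\hat R$.

An annular domain has at most one hole. If it has one, choose its coordinates so that $\hat R$ is the unit disc in $\mathbb C$ and $(\theta,s)\in S^1\times I$ is the point $z$ with argument $\theta$ and $|z|^{-2}=2-s$. A little $1$-cube $s\mapsto\lambda s+\mu$ then extends smoothly over $\hat R$ by
$$z\longmapsto z\,\bigl(\lambda+(2-2\lambda-\mu)|z|^2\bigr)^{-1/2}.$$
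So every little box $L$, of any colour, extends to a \emph{filled box} $\hat L:\hat R\times I\to\hat R\times I$, compatibly with composition.

\begin{defn}
Let $L$ be a little box of colour $R$ and let $f\in\LL(R)$. Define an embedding
$$L.f:(\Sigma\times\Real)\setminus\inte L(R\times I)\longrightarrow\Sigma\times\Real$$
to be $\hat L\circ f\circ\hat L^{-1}$ on $\hat L(H_R\times I)$ and the identity elsewhere. Given $(L_1,\dots,L_k)\in\Cu_S(R_1,\dots,R_k;R)$ and $f_i\in\LL(R_i)$, renumber so that the projections of the filled boxes to $\Sigma$ have non-decreasing area, for a fixed area form. Set
$$\kappa(L_1,\dots,L_k;f_1,\dots,f_k)=(L_k.f_k\circ\dots\circ L_1.f_1)|_{H_R\times\Real}\in\LL(R).$$
\end{defn}

\begin{thm}\label{actthm}
The maps $\kappa$ make the spaces $\LL(R)$ an algebra over $\Cu_S$. The exterior of $\kappa(L_1,\dots,L_k;f_1,\dots,f_k)$ is obtained from $R\times I$ by replacing the image of each $L_i$ with $X_{f_i}$, and this identification is continuous in all the variables.
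\end{thm}

\begin{proof}
Suppose two filled boxes have overlapping interiors. Their height intervals overlap, so the projections of the unfilled boxes to $\Sigma$ have disjoint interiors. As $\Sigma\ne S^2$, the projection of one filled box lies in a hole of the other box. Call the first box the inner one. It has strictly smaller area, so it is applied first.

The map $L_i.f_i$ moves points only within its filled box, and by the above this misses the interior of every later unfilled box. So the composite is defined, and is an embedding, on the complement of the interiors of all the boxes. Maps whose filled boxes have disjoint interiors commute. Hence any order that puts inner boxes before outer ones gives the same composite. This shows that $\kappa$ is well defined and symmetric. It is continuous on each of the finitely many closed sets where the order of the areas is fixed, so it is continuous.

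The unit axiom is clear. The two sides of the associativity axiom are composites of the same maps, and both put inner boxes before outer ones, so they agree.

Finally, the image of $L_i.f_i$ omits exactly the interior of $\hat L_i(X_{f_i})$, and the later maps carry this set along by embeddings. This gives the description of the exterior.
\end{proof}

For example, take three strands in a disc, and let $c$ be a curve around the first two. It divides $S$ into two pairs of pants. A box over the inner one ties a $2$-string link into strands $1$ and $2$. A box over the outer one ties a $2$-string link in which strands $1$ and $2$ run together as a single strand. A box over the annulus around $c$ ties these two strands into a knotted cable. The three operations commute.

\section{The freeness of the little boxes action}\label{freesec}

Given a space $\QQ(R)$ for each domain $R$, the free $\Cu_S$-algebra on $\QQ$ has in colour $R$ the space
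$$\Cu_S(\QQ)(R)=\bigsqcup_{k\geq0}\Bigl(\ \bigsqcup_{R_1,\dots,R_k}\Cu_S(R_1,\dots,R_k;R)\times\QQ(R_1)\times\dots\times\QQ(R_k)\Bigr)\big/\mathfrak S_k .$$
We abbreviate $\Cu_S(\QQ)(S)$ to $\Cu_S(\QQ)$. The generators we need are most easily described through their exteriors.

\begin{defn}
Let $R$ be a compact connected oriented surface, not a disc or a sphere.
\begin{itemize}
\item A \emph{cylinder} over $R$ is a compact oriented irreducible $3$-manifold $X$ whose boundary is divided into a \emph{bottom} $R_-$ identified with $R$, a \emph{top} $R_+$, and annular \emph{sides} joining $\partial R_-$ to $\partial R_+$, such that $H_*(X,R_-;\Zed)=0$. By duality $H_*(X,R_+;\Zed)=0$, so $R_+$ is diffeomorphic to $R$.
\item A \emph{marking} is an extension of the identification $R_-=R\times0$ to an identification $\partial X=\partial(R\times I)$. Marked cylinders can be stacked. They are the irreducible homology cylinders of \cite{GS}, and they include the exteriors of string links.
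\item A diffeomorphism of cylinders is \emph{based} if it respects tops and sides and is the identity on the bottom. We write $X\cong X'$ if there is one. We call $X$ a \emph{product} if $X\cong R\times I$.
\item A \emph{cut} is a properly embedded surface $F$, diffeomorphic to $R$, that separates $R_-$ from $R_+$ and meets each side in one core curve. The part of $X$ below $F$ is $X_F$. A cylinder is \emph{prime} if it is not a product and every cut has a product above or below it. A cut $F$ is \emph{prime} if $X_F$ is prime.
\item A \emph{wall} is a properly embedded incompressible annulus joining $\inte R_-$ to $\inte R_+$. An \emph{atom} is a prime cylinder in which every wall cuts off a product over a collar of a boundary curve of $R$.
\end{itemize}
\end{defn}

Call $f\in\LL(R)$ an atom if $X_f$ is one. Two atoms in $\LL(R)$ are \emph{equivalent} if their classes differ by right multiplication by a braid. Let $\QQ(R)\subset\LL(R)$ consist of one path component from each equivalence class. If $R$ is an annulus with a hole, we may take the prime long knots with framing zero.

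\begin{thm}\label{free}
For every colour $R$, the map $\kappa:\Cu_S(\QQ)(R)\to\LL(R)$ is an equivalence onto a union of components. Moreover, the map
$$\Cu_S(\QQ)\times B\longrightarrow\LL,\qquad (x,\beta)\longmapsto\kappa(x)\cdot\beta,$$
is an equivalence.
\end{thm}

Now let $S$ be an annulus or any compact connected oriented surface with $\chi(S)<0$. For each domain $R$, choose a marked representative of each based diffeomorphism class of atoms over $R$. We call these representatives \emph{letters}, and write $Q_a$ and $R_a$ for the cylinder and domain of a letter $a$. Put
$$\At(R)=\bigsqcup_{R_a=R}B\Db(Q_a),\qquad \MM(S)=\bigsqcup_X B\Db(X),$$
where $X$ runs over the marked cylinders over $S$, up to diffeomorphism relative to the boundary. Replacing each box in $S\times I$ by the fibre of the universal bundle over its label gives a bundle of marked cylinders over $\Cu_S(\At)$.

\begin{thm}\label{cyl}
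Stacking mapping cylinders on top of this bundle defines an equivalence
$$\Cu_S(\At)\times\pi_0\Db(S)\longrightarrow\MM(S).$$
\end{thm}

Here is an outline of the proof. Both sides have aspherical components, so the task is to understand diffeomorphisms between stacks of letters. We first treat a single letter, and then show that two different ways of splitting off a prime factor come from boxes lying side by side. An induction then shows that every diffeomorphism arises from a motion of boxes and from diffeomorphisms of the letters.

We use the following known results, together with basic surface topology as in \cite{FM}. Isotopies of based diffeomorphisms are through based diffeomorphisms, and isotopies of cuts are through cuts.

\begin{itemize}
\item[(A)] If $R$ is not a sphere or a torus, then $\Db(R)$ and the space of essential subsurfaces of $R$ have contractible components \cite{Gra}.
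\item[(B)] A cylinder is a product if $\pi_1R_-\to\pi_1X$ is an isomorphism \cite[Theorem 10.2]{Hem}. In $R\times I$, an incompressible surface with boundary in the bottom is parallel into the bottom, and every based diffeomorphism is isotopic to the identity \cite[\S3]{Wal}. In $S^1\times R$, an incompressible annulus bounded by fibres is isotopic to a union of fibres \cite[\S1.2]{HatNotes}.
\item[(C)] Let $X$ be compact, orientable and irreducible, with $\partial X\neq\emptyset$. Then $\Db(X)$ has contractible components, and $\Db(D^3)$ is contractible. The space of surfaces isotopic, relative to the boundary, to a given two-sided incompressible surface is contractible \cite{Hat76,Hat83,Iva}. With (A), this shows that if $X$ is split into pieces $Y_i$ along such surfaces, none of them a torus, then $\prod\pi_0\Db(Y_i)\to\pi_0\Db(X)$ is injective.
\item[(D)] A homomorphism of groups that is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms on all quotients by terms of the lower central series \cite{Sta}. In a free group or an orientable surface group, two elements that are conjugate in all these quotients are conjugate \cite{LS,Par}.
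\item[(E)] In a compact $3$-manifold there is a bound on the number of disjoint, pairwise non-parallel incompressible surfaces of a given topological type, none of them a boundary-parallel disc or annulus \cite{FF}.
\end{itemize}

The next three lemmas are familiar in the theory of homology cylinders; compare \cite{Ni,GL}.

\begin{lem}\label{cuts}
Let $X$ be a cylinder over $R$. Let $F$ be a connected properly embedded surface, disjoint from $R_\pm$, whose boundary curves are cores of sides. Then $F$ separates $X$. If it separates $R_-$ from $R_+$, then $\chi(F)\le\chi(R)$, with equality only if $F$ is a cut. Every cut is incompressible and divides $X$ into two cylinders.
\end{lem}

\begin{proof}
Every loop in $X$ is homologous to one in $R_-$, so it meets $F$ an even number of times. Hence $F$ separates $X$ and is orientable.

Suppose $F$ separates $R_-$ from $R_+$. Then it meets every side, and it is homologous to $R_-$ modulo the union $\partial_vX$ of the sides. The cup product $H^1(X,\partial_vX)\times H^1(X)\to\Zed$, evaluated on this class, is the Poincar\'e pairing of $R$, so it is perfect. It can also be computed on $F$. So the restrictions $H^1(X)\to H^1(F)$ and $H^1(X,\partial_vX)\to H^1(F,\partial F)$ are split injections, and $\chi(F)\le\chi(R)$.

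If equality holds, both restrictions are isomorphisms. The rank of $H^1(F,\partial F)\to H^1(F)$ is twice the genus, so $F$ and $R$ have the same genus, and hence the same number of boundary curves. Thus $F$ is a cut. Also $H_*(X,F)=0$, so by excision and duality both halves of $X$ satisfy the homological condition for a cylinder.

Compressing a cut would give a surface of Euler characteristic $\chi(R)+2$. One of its components would separate $R_-$ from $R_+$ and carry all the boundary, and any other would be closed of positive genus. This contradicts the inequality. So cuts are incompressible, and the two halves are irreducible.
\end{proof}

In particular $R_-$ and $R_+$ are incompressible. By the Mayer--Vietoris sequence, splitting a cylinder along disjoint walls gives cylinders over subsurfaces.

If $Q$ is a cylinder over an essential subsurface $R'\subset R$, let $R[Q]$ be the result of replacing a box $R'\times J$ in $R\times I$ by $Q$. Up to based diffeomorphism, this depends neither on the interval $J$ nor on a marking of $Q$. If $J=I$, then $Q$ is bounded by walls. If $J=[0,\frac12]$, we say that $Q$ \emph{stands on} $R'$.

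\begin{lem}\label{prod}
\begin{enumerate}
\item[(a)] A stack $XY$ is a product if and only if $X$ and $Y$ are products.
\item[(b)] Split a cylinder $X$ over $R$ along disjoint walls. Then $X$ is a product if and only if all the pieces are. If $X$ is prime, exactly one piece $Q$ is not a product; it is prime, and $X\cong R[Q]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the criterion in (B). If $\pi_1R_-$ maps onto $\pi_1X*_{\pi_1R}\pi_1Y$, the amalgam equals $\pi_1X$, and (a) follows. In (b), $\pi_1R$ and $\pi_1X$ are fundamental groups of graphs of groups with the same graph and edge groups. By normal forms, $\pi_1R\to\pi_1X$ is onto exactly when it is onto on each vertex group.

Sliding the pieces $Y_i$ to different heights gives $X\cong R[Y_1]\cdots R[Y_m]$. Together with $R[Q'Q'']\cong R[Q']R[Q'']$, this gives the last assertion.
\end{proof}

\begin{lem}\label{nil}
Let $X$ be a cylinder over $R$, where $R$ is not a torus.
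\begin{enumerate}
\item[(a)] Loops in $R_-$ that are freely homotopic in $X$ are freely homotopic in $R_-$.
\item[(b)] A diffeomorphism of $X$ fixing the bottom and the sides restricts to the trivial element of $\pi_0\Db(R_+)$. The inclusion of $\Db(X)$ in the group of based diffeomorphisms is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
By (D), the groups $\pi_1R_-$, $\pi_1X$ and $\pi_1R_+$ have the same quotients by the terms $\Gamma_k$ of the lower central series, and (a) follows.

Let $g$ fix the bottom and the sides, and let $\alpha$ be a path in $R_+$ with ends in $\partial R_+$. For each $k$, the path $\alpha$ agrees modulo $\Gamma_k\pi_1X$ with a path fixed by $g$. So the loop $g(\alpha)\alpha^{-1}$ lies in $\bigcap_k\Gamma_k\pi_1R_+=1$. If $\partial R\neq\emptyset$, this shows that $g|_{R_+}$ is isotopic to the identity. If $R$ is closed, then $g$ preserves every conjugacy class of $\pi_1R_+$ by (D), and the same conclusion holds.

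The last statement now follows from (A), since the group of diffeomorphisms of the sides that fix their bottom edges is contractible.
\end{proof}

A \emph{cap} is a properly embedded incompressible annulus with both ends in $\inte R_-$.

\begin{lem}\label{caps}
Let $C$ be a cap in a cylinder $X$ over $R$, where $R$ is not a torus.
\begin{enumerate}
\item[(a)] $C$ cuts off a cylinder $V$ standing on an annulus $N$, and $X\cong R[V]X'$ for some cylinder $X'$. Call $C$ \emph{trivial} if $V$ is a product. In a product, or in an atom over a surface other than an annulus, every cap is trivial.
\item[(b)] Suppose that $X'$ contains no non-trivial cap with ends isotopic to the core of $N$. Then any cylinder $V'\subset X$ standing on $N$ can be moved into $V$ by an isotopy fixing the bottom.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{nil}(a), the ends of $C$ bound an annulus $N\subset R_-$. By Lemma \ref{cuts}, a push-off of the torus $C\cup N$ separates $X$ but does not separate $R_-$ from $R_+$. So $C\cup N$ bounds a region $V$. A push-off of $(R_-\setminus N)\cup C$ is a cut, so $H_*(V,N)=0$ by excision, and $X\cong R[V]X'$.

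Caps in a product are trivial by (B). If $X$ is an atom and $V$ is not a product, then $X\cong R[V]$. The two walls bounding $V$ must then both cut off product collars, so $R$ is an annulus.

For (b), let $C'$ be the cap bounding $V'$. Arrange that $C'$ lies inside $V$ near $\partial N$, and that elsewhere it meets $C$ transversely in core curves. The frontier of $V\cup V'$ is a union of annuli, so it consists of tori and one cap $C''$. The cylinder $V''$ cut off by $C''$ contains $V\cup V'$. Pushed slightly outwards, $C''$ becomes a cap in $X'$, which is trivial by hypothesis. So $V''$ can be shrunk into $V$.
\end{proof}

Part (a) also applies to an annulus whose ends lie on one side, or on a side and the bottom, since we can slide the ends down. In a product or a non-annular atom, such an incompressible annulus is therefore boundary-parallel.

For a word $w=a_1\cdots a_k$ in the letters, put
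$$X(w)=S[Q_{a_1}]\cdots S[Q_{a_k}].$$
The top of the $i$-th factor is the $i$-th \emph{level}. We push the last level slightly inwards, so that all levels are cuts.

\begin{lem}\label{exist}
\begin{enumerate}
\item[(a)] If $R$ is not a torus, every prime cylinder over $R$ has the form $R[Q]$ for an atom $Q$.
\item[(b)] $X(a)$ is prime for every letter $a$.
\item[(c)] Every cylinder over $S$ is based diffeomorphic to $X(w)$ for some word $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A prime cylinder over an annulus is an atom, by Lemma \ref{prod}(b). If a prime cylinder is not an atom, split it along an offending wall and keep the piece that is not a product. The new base is an annulus or has fewer curves in a pants decomposition, so the process stops.

(b) Let $W$ be the union of the walls bounding $Q_a$ in $X(a)$; we may assume $W\neq\emptyset$. Isotope a given cut $G$ to meet $W$ minimally. The intersection curves are essential in both surfaces, so every piece of $G$ has $\chi\le0$. Each cylinder $Y$ into which $W$ divides $X(a)$ contains a piece of $G$ separating its top from its bottom. Adding Euler characteristics and using Lemma \ref{cuts}, we find that this piece is a cut of $Y$ and that all other pieces are annuli. Such an annulus has both ends on one wall, unless $Y$ is annular and the annulus is a further cut of $Y$.

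By Lemma \ref{caps} and minimality, an annulus with both ends on one wall cannot lie in a product or in a non-annular atom. So $Y$ contains just one piece if its base is non-annular or is a collar of a boundary curve of $S$. Since $S$ is not a torus, each wall is adjacent to such a $Y$. Hence $G$ meets each wall once, and meets each $Y$ in a single cut. As $Q_a$ is prime, Lemma \ref{prod} shows that there is a product above or below $G$.

(c) By (E) there is a maximal family of disjoint cuts, no two parallel and none parallel to the top or bottom. Unless the cylinder is a product, this family divides it into primes. Apply (a) to these in turn, starting from the bottom.
\end{proof}

\begin{lem}\label{one}
If $g:X(a')\to X(a)$ is a based diffeomorphism, then $a=a'$, and $g$ is isotopic to a diffeomorphism supported in $Q_a$.
\end{lem}

\begin{proof}
Put $Q=Q_a$ and $Q'=g(Q_{a'})$, and let $W$ and $W'$ be the unions of the walls bounding them. Replacing $g$ by its inverse if necessary, we may assume that $R_a$ is an annulus only if $R_{a'}$ is one. For the moment we allow isotopies that move the bottom. Isotope $W'$ so that $\partial W'$ meets $\partial W$ minimally and, subject to this, so that $W\cap W'$ has as few circles as possible. These circles are essential in both surfaces.

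We claim that $W\cap W'$ contains no arcs. The top and bottom are $\pi_1$-injective, so an arc with both ends on one of them would contradict the bigon criterion. An arc from bottom to top would give a rectangle in $W'\cap Q$ whose horizontal edges are essential arcs. A regular neighbourhood of this rectangle and the sides of $Q$ that it meets is a product over a pair of pants. If $R_a$ is an annulus, the rest of $Q$ is a ball. Otherwise the frontier of the neighbourhood consists of walls, and each cuts off a product collar. In both cases $Q$ would be a product, which proves the claim.

Suppose $W\cap W'=\emptyset$. By Lemma \ref{prod}(b), splitting along $W\cup W'$ gives exactly one piece $Q_0$ that is not a product, and it lies in $Q\cap Q'$. As $Q$ and $Q'$ are atoms, each is obtained from $Q_0$ by adding product collars. So an ambient isotopy takes $Q'$ to $Q$, and $R_a=R_{a'}$. By (A), there is such an isotopy, starting from the original position of $Q'$, that fixes the bottom.

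Suppose instead that $W\cap W'$ contains a circle. Then some annulus in $W'$ runs from the bottom to $W$ and has interior disjoint from $W$. If it lay in a product or a non-annular atom, it would be boundary-parallel, and pushing across the parallelism would remove a circle. So $R_a$ and $R_{a'}$ are annuli. Their cores are homotopic in $X(a)$, so $R_a=R_{a'}$ by Lemma \ref{nil}(a). Return to the original $g$, and let both atoms stand on this annulus. By Lemma \ref{caps}(b) we can move $Q'$ into $Q$, fixing the bottom. The cap bounding $Q'$ is then parallel to the cap bounding $Q$, because $Q$ is prime and $Q'$ is not a product.

In both cases we may assume that $g$ is based and takes $Q_{a'}$ to $Q_a$. Hence $a=a'$. By Lemma \ref{nil}(b) we may also assume that $g$ fixes $\partial Q_a$. The rest of $X(a)$ is a product, on which $g$ is isotopic to the identity by (B).
\end{proof}

\begin{defn}
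Two letters \emph{commute} if their domains are disjoint or are the same annulus. The boxes of adjacent commuting letters can be moved past one another. This gives a diffeomorphism $X(\cdots ab\cdots)\to X(\cdots ba\cdots)$ relative to the boundary, called an \emph{exchange}. For disjoint domains the boxes move vertically. For a common annulus the two little $2$-cubes perform a half twist, in either direction. A \emph{move} is a composite of exchanges and of diffeomorphisms supported in the atoms.
\end{defn}

\begin{lem}\label{diamond}
Let $F$ and $G$ be non-isotopic prime cuts of a cylinder $X$ over $S$, with $X_F\cong X(b)$ and $X_G\cong X(a)$. Suppose that $R_a$ and $R_b$ are not the same annulus. Then $R_a\cap R_b=\emptyset$. Moreover, there is a cut $K$ and a based diffeomorphism $X(ba)\to X_K$ that takes the first level to $F$, and whose composite with the exchange takes the first level of $X(ab)$ to a cut isotopic to $G$.
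\end{lem}

\begin{proof}
Isotope $G$ so that $\partial F\cap\partial G=\emptyset$ and $F\cap G$ has as few circles as possible. Disjoint prime cuts are parallel, so there is at least one circle. All the circles are essential in both surfaces.

Let $E$ and $E'$ be the frontiers of $X_F\cap X_G$ and $X_F\cup X_G$. Each has one boundary curve on each side, has no spherical component, and has a component separating the bottom from the top. So each has Euler characteristic at most $\chi(S)$, by Lemma \ref{cuts}. But $\chi(E)+\chi(E')=\chi(F)+\chi(G)=2\chi(S)$. Hence $E$ consists of a cut and possibly some tori.

Suppose there is a torus. It is made of annuli from $F$ and $G$, taken alternately. Let $\gamma$ be a circle of $F\cap G$ on it. The adjacent annulus of $G$ lies in $X_F$ and has both ends on $F$. By minimality it is not parallel into $F$. Apply Lemma \ref{caps}(a) upside down. Since $X_F$ is prime, $X_F\cong S[V]$, where $V$ is an atom over an annulus whose core is homotopic to $\gamma$ in $X$. The same holds for $X_G$. By Lemmas \ref{nil}(a) and \ref{one}, $R_a$ and $R_b$ are then the same annulus, contrary to hypothesis.

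So $E$ is a cut, and $X_E=X_F\cap X_G$. This is a product, since otherwise $E$ would be parallel to both $F$ and $G$. Let $Y$ be the closure of $X_F\setminus X_E$. By excision $H_*(Y,E\cap G)=0$, so the components of $Y$ are cylinders standing on the components of $E\cap G$. None is a product, since we could push $G$ across it and remove circles. As $X_F$ is prime, $Y$ is therefore connected and prime, by Lemma \ref{prod}(b). In the same way, the closure $Y'$ of $X_G\setminus X_E$ is a prime cylinder standing on $E\cap F$.

Thus $X_F\cup X_G$ consists of the product $X_E$ with $Y$ and $Y'$ standing side by side on it. Let $K$ be a push-off of its frontier. The cut $F$ passes over $Y$ and under $Y'$, and $G$ does the opposite. By Lemma \ref{exist}(a) we may replace $Y$ and $Y'$ by atoms over disjoint subsurfaces. By Lemma \ref{one} these subsurfaces are isotopic to $R_b$ and $R_a$. They are not isotopic to each other, since disjoint isotopic subsurfaces are annuli. By (\ref{dom}) we may take them to be $R_b$ and $R_a$, and then the atoms are $Q_b$ and $Q_a$. This is the required description of $X_K$.
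\end{proof}

\begin{prop}\label{moves}
\begin{enumerate}
\item[(a)] For every prime cut $G$ of $X(w)$ there is a move that takes $G$ to a cut isotopic to the first level.
\item[(b)] Every based diffeomorphism $X(w')\to X(w)$ is isotopic to a move.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We use induction on the length of $w$. A product has no prime cut, so write $w=bv$, and let $F$ be the first level. Let $X_G\cong X(a)$. We may assume that $G$ is not isotopic to $F$.

Suppose first that $R_a$ and $R_b$ are not the same annulus. The cut $K$ of Lemma \ref{diamond} is a prime cut of $X(v)$, so by induction we may assume it is the second level of $X(w)$. The lemma gives a based diffeomorphism from $X(ba)$ to the first two factors of $X(w)$ that respects the level between them. Apply Lemma \ref{one} to the lower factor and then to the upper one. We find that the second letter of $w$ is $a$ and that this diffeomorphism is isotopic to a move. Its inverse, followed by the exchange, takes $G$ to the first level.

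Now suppose that $R_a=R_b=N$ is an annulus. Apply exchanges so that $w=b_1\cdots b_mv'$, where all the $b_i$ have domain $N$ and $m\geq1$ is as large as possible. Then $X(w)\cong S[V]X(v')$, where $V=Q_{b_1}\cdots Q_{b_m}$ stands on $N$.

We check the hypothesis of Lemma \ref{caps}(b). Suppose $X(v')$ had a non-trivial cap with ends isotopic to the core of $N$. The lowest prime factor of the region under this cap would give a prime cut of $X(v')$ whose letter has domain $N$, by Lemma \ref{exist}. By induction and Lemma \ref{one}, exchanges would bring that letter to the front of $v'$, contradicting the choice of $m$.

Up to isotopy, $G$ is obtained from the bottom by replacing $N$ with a cap $C$ that cuts off a copy of $Q_a$. By Lemma \ref{caps}(b) we may assume $C\subset V$. Write
$$V=(S^1\times P)\cup Q_{b_1}\cup\dots\cup Q_{b_m},$$
where $P$ is a square with $m$ small open squares removed from its interior. The tori $\partial Q_{b_i}$ are incompressible, because a cylinder that is a solid torus is a product by (B). Make $C$ meet them minimally.

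The intersection curves are isotopic to fibres. To see this, follow $C$ from one end. A piece in $Q_{b_i}$ has parallel ends. A piece in $S^1\times P$ has homologous ends, and $H_1$ of each boundary torus injects into $H_1(S^1\times P)$. It follows that a piece of $C$ in $Q_{b_i}$ can be slid to a cut of $Q_{b_i}$. Such a piece is boundary-parallel, since $Q_{b_i}$ is prime. By minimality, $C$ lies in $S^1\times P$.

By (B), we may assume $C=S^1\times\alpha$ for an arc $\alpha$. This arc encloses exactly one small square, because $Q_a$ is prime. The braid group acts transitively on the isotopy classes of such arcs, and it is generated by half twists. So a sequence of exchanges takes $G$ to the first level.

(b) We use induction on the length of $w'$. If $w'$ is empty, so is $w$, by Lemma \ref{prod}, and (B) applies. Otherwise the image of the first level is a prime cut, by Lemma \ref{exist}(b). By (a) we may assume that the diffeomorphism takes first level to first level. By Lemma \ref{one} the first letters agree, and on the first factor we may assume the diffeomorphism is supported in the atom. It is then a based diffeomorphism on the remaining factors, and induction applies.
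\end{proof}

It remains to describe the free algebra. We will freely shrink boxes so that they are disjoint from each other and from $\partial(S\times I)$, which does not affect homotopy types.

\begin{lem}\label{conf}
For any collection of spaces $\QQ$, each component of $\Cu_S(\QQ)$ is equivalent to a finite product. Each factor is either a component of $\QQ(R)$ with $R$ non-annular, or a component of $\Cu_2(m)\times_{\mathfrak S_m}\QQ(N)^m$ with $N$ annular. The equivalence inserts the factors into fixed boxes at disjoint heights.
\end{lem}

\begin{proof}
Fix domains $R_1,\dots,R_k$. Say that $i\neq j$ \emph{cross} if $R_i$ and $R_j$ meet and are not the same annulus. By (\ref{dom}), crossing boxes have disjoint interiors exactly when their height intervals do. Shrink the little cubes to their centres, as in \cite{May}. This replaces $\Cu_S(R_1,\dots,R_k;S)$ by the following space. Each index $i$ has a height $t_i\in(0,1)$, and annular indices also have a coordinate $s_i\in(0,1)$. We require $t_i\ne t_j$ for crossing pairs, and $(s_i,t_i)\neq(s_j,t_j)$ for distinct indices with the same annulus.

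Prescribe the order of $t_i$ and $t_j$ for every crossing pair. This defines an open and closed subset $Z$, which we assume non-empty. Put $i$ and $j$ in the same \emph{cluster} if they have the same annulus and no index crossing them has height between $t_i$ and $t_j$. A non-annular index forms a cluster by itself. The clusters depend only on $Z$. If two clusters cross or have the same domain, one lies entirely below the other throughout $Z$.

The \emph{shape} of a cluster is its configuration of points up to translation and dilation. Fix a shape for each cluster. The conditions defining $Z$ are then strict linear inequalities in the positions and sizes of the clusters. They have a solution: take any point of $Z$, and put a small copy of each shape at the position of one member of its cluster. So $Z$ is an open subset, with non-empty convex fibres, of a trivial bundle over the product of the spaces of shapes. Hence $Z$ is equivalent to that product.

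In the solution above we may take the clusters at distinct heights. So inserting them into fixed boxes gives an equivalence $\prod\Cu_2(m)\to Z$, where the product is over the annular clusters and $m$ is the number of members. A permutation preserves the colours and $Z$ exactly when it preserves every cluster. The lemma follows by adding labels and dividing by the free action of $\mathfrak S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyl}]
Every component of $\Cu_S(\At)$ contains a configuration with the boxes at disjoint heights, and the fibre over it is some $X(w)$. Every move is the monodromy along a path between such configurations.

Two marked cylinders that are based diffeomorphic differ by a mapping cylinder on top. So the map is surjective on $\pi_0$, by Lemma \ref{exist}(c). Suppose $X(w)u$ and $X(w')u'$ are diffeomorphic relative to the boundary, for mapping classes $u$ and $u'$. By Proposition \ref{moves}(b), $w$ and $w'$ are related by exchanges. They therefore give the same component and the same marked cylinder, and then $u=u'$ by Lemma \ref{nil}(b). So the map is bijective on $\pi_0$.

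All components on both sides are aspherical, by (C) and Lemma \ref{conf}. It remains to consider the monodromy homomorphism from the fundamental group of the component of $w$ to $\pi_0\Db X(w)$. It is onto by Proposition \ref{moves}(b) and Lemma \ref{nil}(b).

For injectivity, choose the base point in the product of Lemma \ref{conf}. The factors have monodromy supported in cylinders that are separated by cuts and walls. By (C), it suffices to show that the fundamental group of each factor injects into the mapping class group of its own cylinder. For a non-annular factor this map is the identity.

For an annular factor the cylinder is $V=(S^1\times P)\cup Q_{b_1}\cup\dots\cup Q_{b_m}$. The monodromy of a loop restricts to $\Id\times\sigma$ on $S^1\times P$, where $\sigma$ represents the braid traced by the little cubes. Suppose the monodromy is trivial. Since $\pi_1(S^1\times P)\to\pi_1V$ is injective, $\sigma$ acts trivially on $\pi_1P$. The Artin representation is faithful, so the braid is trivial. The loop then comes from $\prod\pi_0\Db(Q_{b_i})$, and is trivial by (C).
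\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We compare string links with their exteriors in three steps. The first two also apply to every pair $(\hat R,H_R)$ with $H_R\neq\emptyset$.

\emph{Step 1. The bundle of exteriors identifies the component of $f$ in $\LL$ with $B\Db(X_f)$.} By (A), (B) and (C), the group $\Db(\Sigma\times I)$ is contractible unless $\Sigma$ is a torus. For the torus its components are contractible, are indexed by $\pi_1\Sigma$, and are distinguished by their effect on a path from bottom to top. In all cases the stabiliser $\Db(X_f)$ of $f$ lies in the identity component, and the claim follows from isotopy extension. We also see that two string links are isotopic if their marked exteriors are diffeomorphic and, for the torus, their first strands are homotopic relative to their ends.

\emph{Step 2. If $X_f\cong X_{f'}$, then $[f']=[f]\beta$ for a unique $\beta\in B$.} Make the based diffeomorphism respect the markings of the sides, and extend it over the tubes. This gives a based diffeomorphism $g$ of $\Sigma\times I$ with $gf=f'$. It is isotopic to the identity, and during the isotopy the upper ends of the tubes trace the required braid. If $[f]\beta=[f]$, the mapping class of $\beta$ on $S$ is trivial by Lemma \ref{nil}(b). So $\beta$ comes from $\pi_1\Db(\Sigma)$. This group is trivial except for the torus, where it is detected by the first strand. Hence $\beta=1$.

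We may therefore take the exteriors of the components of $\QQ(R)$ to be among the letters.

\emph{Step 3. If $X_f\cong X(w)$, every letter $a$ of $w$ is of this kind.} Put $R=R_a$ and $\hat Q=Q_a\cup(H_R\times I)$. Filling in the tubes turns $X(w)$ into $\Sigma\times I$, which contains $\hat Q$. If $\hat R$ is a disc, $\hat Q$ is a ball, since $\Sigma\times I$ is irreducible. Otherwise $\hat R$ is essential in $\Sigma$, and $\hat Q$ is obtained from $\Sigma\times I$ by splitting along cuts and walls. It is then a product, by Lemma \ref{prod}. So $Q_a$ is the exterior of a family of tubes in $\hat R\times I$. Moving their upper ends to $H_R$ gives an element of $\LL(R)$.

By Steps 1 and 2, $\Cu_S(\QQ)$ is equivalent to a union of components of $\Cu_S(\At)$. By Theorem \ref{cyl} and Step 3, these components correspond bijectively to the based diffeomorphism classes of string link exteriors. Step 2 then shows that $\Cu_S(\QQ)\times B\to\LL$ is bijective on $\pi_0$. By Theorem \ref{actthm}, its composite with $\LL\to\MM(S)$ is the map of Theorem \ref{cyl} on each component. So it is an equivalence, by Step 1.

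Finally, let $R$ be a domain. If it has no holes, both $\Cu_S(\QQ)(R)$ and $\LL(R)$ are points. Otherwise note that $\Cu_S(\QQ)(R)$ is a union of components of $\Cu_S(\QQ)$. So the composite $\Cu_S(\QQ)(R)\to\LL(R)\to\LL$ is an equivalence onto a union of components. The components of $\LL(R)$ are aspherical, and the second map is injective on fundamental groups, by Step 1 and (C). Hence the first map is also an equivalence onto a union of components.
\end{proof}

To draw consequences, we need to know the symmetries of an atom.

\begin{lem}\label{hyp}
Let $Q$ be an atom over $R$, where $\chi(R)<0$.
\begin{enumerate}
\item[(a)] If a diffeomorphism of $Q$ preserves the bottom and the top, its restriction to the bottom is isotopic to a periodic map.
\item[(b)] There are disjoint submanifolds $C_1,\dots,C_r\subset\inte Q$, each bounded by one incompressible torus, such that $\Db(Q)\simeq\prod_j\Db(C_j)$.
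\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{cuts}, every torus in $Q$ bounds a submanifold of $\inte Q$. Take a maximal family of disjoint non-parallel incompressible tori, and let the $C_j$ be the outermost of the regions they bound. Let $M=Q\setminus\bigcup\inte C_j$, and let $DM$ be its double along $R_-\cup R_+$.

An incompressible torus in $DM$ that meets $R_\pm$ minimally either lies in one copy of $M$ or is a union of walls, by Lemma \ref{caps}(a). In both cases it is boundary-parallel. If $DM$ were Seifert fibred, $R_-$ would be horizontal and $Q$ would be a product. So $DM$ is hyperbolic of finite volume, by Thurston's theorem \cite{Thu}. Hence $M$ is hyperbolic with geodesic boundary $R_-\cup R_+$, and with cusps at the sides and tori. By Mostow rigidity and \cite{Wal,Hat76,Iva}, the group of diffeomorphisms of $(M,R_-,R_+)$ is equivalent to its finite group of isometries.

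Since $M$ has no essential annulus with ends on the tori $\partial C_j$, every incompressible torus in $Q$ can be isotoped into $\bigcup C_j$. So $\bigcup C_j$ is unique up to isotopy, and by (C) we may restrict attention to diffeomorphisms that preserve $M$. This proves (a).

An isometry whose restriction to $R_-$ is isotopic to the identity is itself the identity. Also $\Diff(R)$ has contractible components. So the group of diffeomorphisms of $M$ that fix $R_-$ is contractible. Restriction of based diffeomorphisms to $M$ is a fibration over this group with fibre $\prod\Db(C_j)$. With Lemma \ref{nil}(b), this gives (b).
\end{proof}

\begin{cor}\label{product}
Every component of $\LL$ is equivalent to a finite product of components of $\K$.
\end{cor}

\begin{proof}
Apply Theorem \ref{free} and Lemma \ref{conf}. An annular factor is a component of $\K$, by the case of one strand in a disc. A non-annular factor is $\prod B\Db(C_j)$, by Lemma \ref{hyp}. Each $C_j$ embeds in a thickened surface, hence in $S^3$, so it is a knot exterior. By Step 1 above, $B\Db(C_j)$ is a component of $\K$.
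\end{proof}

Let $A^+$ be the monoid generated by the components of the spaces $\QQ(R)$, with a relation $ab=ba$ for each pair of commuting letters. By Proposition \ref{moves}, $\pi_0\Cu_S(\QQ)=A^+$. So every element of $\pi_0\LL$ is uniquely of the form $w\beta$, with $w\in A^+$ and $\beta\in B$.

\begin{cor}\label{semi}
The spaces $\QQ(R)$ can be chosen so that conjugation by $B$ permutes the generators of $A^+$. Then
$$\pi_0\LL\cong A^+\rtimes B,$$
and the projection $\omega:\LL\to B$ satisfies $\omega^{-1}(1)\simeq\Cu_S(\QQ)$. The monoid $\pi_0\LL$ embeds in a group, so it is cancellative.
\end{cor}

\begin{proof}
An atom in $\LL(R)$, inserted in the box $R\times I$, gives a class $p\in\pi_0\LL$. By Lemma \ref{one} and Step 2, two atoms are equivalent exactly when they give the same coset $pB$.

Extend $\beta\in B$ to an isotopy of $\Sigma$ from the identity to a diffeomorphism $u$ fixing $H$. We may assume that $u(R)$ is a domain. Then $\beta^{-1}p\beta=(u\times\Id)\circ p$, and this class comes from an atom over $u(R)$. If $u$ is the identity on $R$, the class equals $p$, by the last sentence of Step 1.

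We claim that $\beta^{-1}p\beta\in pB$ implies $\beta^{-1}p\beta=p$. By Lemma \ref{one}, the hypothesis means that $u(R)=R$ and that $u|_R$ extends over the exterior of the atom. The map $u$ preserves each hole of $R$, because each hole contains a disc of $H$. It also preserves each boundary curve of $\hat R$, because no two of these curves, with the boundary orientation, are homotopic in $\Sigma$. If $R$ is an annulus, it follows that $u|_R$ is isotopic to the identity.

Suppose $\chi(R)<0$. The kernel of $H_1R\to H_1\Sigma$ lies in the span of the boundary curves, so $(u_*-1)^2=0$ on $H_1R$. By Lemma \ref{hyp}(a), $u|_R$ is isotopic to a periodic map, which must then act trivially on $H_1R$. Its Lefschetz number is $\chi(R)<0$. A non-trivial orientation-preserving periodic map has only fixed points of index one, so this map is the identity. In both cases we may take $u$ to be the identity on $R$, which proves the claim.

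Now choose one $p$ in each double coset $BpB$ that comes from an atom, and take all its conjugates. By the claim, this gives exactly one representative of each coset $pB$. The set of representatives is invariant under conjugation, and conjugation preserves the relation of commuting. This gives the semi-direct product. It embeds in $G\rtimes B$, where $G$ is the right-angled Artin group with the same presentation as $A^+$.
\end{proof}

The map $\omega$ plays the role of the framing number in \cite{Bud} and of the linking number in \cite{BD}.

We turn to the centre. It is known when $S$ is an annulus or a pair of pants \cite{Sch,BBK,Tur}, and the next result covers every other case.

\begin{cor}\label{centre}
Suppose $S$ is not an annulus or a pair of pants. The centre of $\pi_0\LL$ is $(\pi_0\K)^n\times Z(B)$ if $\Sigma\neq D^2$, and $(\pi_0\K)^{n+1}\times Z(B)$ if $\Sigma=D^2$. The first $n$ factors tie a local knot in one strand. The extra factor ties all the strands into a knotted cable.
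\end{cor}

\begin{proof}
The knots described are the words in the letters whose domain is a boundary-parallel annulus. Such a domain is disjoint from every other domain, and every mapping class can be taken to be the identity on it. So these words are central.

Let $\beta\in Z(B)$. Its mapping class is a product of twists about boundary curves of $S$. For one strand in a torus, this holds for every braid. Otherwise $\chi(S)\leq-2$. The mapping class then commutes with all pushes of the last point, so it acts trivially on the fundamental group of the complement of the other points, and the assertion follows. Boundary twists can be supported away from all domains, so $\beta$ is central in $\pi_0\LL$.

Conversely, let $w\beta$ be central. Applying $\omega$ gives $\beta\in Z(B)$, so $w$ is central. Suppose $w$ contains a letter $b$ whose domain is not a boundary-parallel annulus. Apply $\phi\times\Id$ to the string link $b$, where $\phi$ is a high power of a pseudo-Anosov map of $S$, and let $a$ be the letter of the result. If $R_b$ has a boundary curve that is not boundary-parallel, then $R_a$ and $R_b$ are distinct and meet. Otherwise $R_a=R_b$ is $S$ minus a collar, and $a\neq b$ by Lemma \ref{hyp}(a). In both cases $a$ and $b$ are distinct letters that do not commute. Deleting all other letters from $aw=wa$ gives a false relation in the free monoid on $a$ and $b$.
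\end{proof}

A string link that permutes its endpoints is a pure one multiplied by a braid, so cancellation holds for such links as well. A central one commutes with a local knot on each strand, so it is pure. Thus Corollary \ref{centre} also settles Tarkaev's question in the non-pure setting.

\begin{cor}\label{variants}
\begin{enumerate}
\item[(a)] The equivalence $\LL\simeq\Cu_S(\QQ)\times B$ and Corollaries \ref{product}--\ref{centre} hold for unframed string links, with the pure braid group $P_n(\Sigma)$ in place of $B$.
\item[(b)] The space of framed pure $n$-string links in $S^2\times I$ is equivalent to the product of $\Omega SO_3$ with the space of framed pure $(n-1)$-string links in $D^2\times I$.
\end{enumerate}
\end{cor}

\begin{proof}
Restriction to the cores of the tubes is a fibration with fibre equivalent to $(\Omega SO_2)^n\simeq\Zed^n$. The components of the fibre differ by the central subgroup $\Zed^n\subset B$ of framing twists, which acts freely on $\pi_0\LL$. So the restriction is an equivalence on each component, and on $\pi_0$ it is the quotient by $\Zed^n$. Since $B/\Zed^n=P_n(\Sigma)$, this gives (a). The proof of Corollary \ref{centre} is unchanged.

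For (b), restrict to the last tube. The fibre of this restriction is the space of $(n-1)$-string links in the thickened complementary disc. By the light bulb trick the exterior of one tube is a ball. So $\Db(S^2\times I)$ acts transitively on the base, with contractible stabiliser $\Db(D^3)$. The action therefore gives an equivalence from the product of this group with the fibre to the total space. Finally, $\Db(S^2\times I)\simeq\Omega SO_3$ by \cite{Hat83}.
\end{proof}

\section{What remains?}

The homological condition in Theorem \ref{cyl} cannot simply be dropped. Let $F_g$ be the surface of genus $g$ with one boundary curve, and regard $S^1\times F_g$ as a cobordism between annuli. Then $S^1\times F_2$ is a stack of two copies of $S^1\times F_1$. It has diffeomorphisms that do not preserve the resulting splitting of $H_1F_2$, and these are not moves. We have also left out homology cylinders over the closed torus, although string links in the thickened torus are included. Over the closed torus an annular box can travel all the way around the surface, so the operad would have to be modified.

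The homomorphism $\omega$ of Corollary \ref{semi} depends on a choice for each double coset of prime string links. For one or two strands in a disc, framing and linking numbers give a preferred choice. We do not know whether there is a natural one for more strands.

Budney later proved that $\K$ is also free over a splicing operad, with torus knots and hyperbolic knots as generators \cite{BudSplice}. Lemma \ref{hyp} shows that every non-annular atom in $\QQ$ has an exterior made of a hyperbolic piece and some knot exteriors. It would be interesting to combine the two freeness theorems within the infection operad of \cite{BK}.

Lastly, Batelier and Ducoulombier \cite{BD} ask whether their action passes to the Goodwillie--Weiss tower of the space of $2$-string links. The same question can now be asked for $\Cu_S$ and any number of strands.

\end{document}
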